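# A short proof of the zero-temperature large deviation principle on countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bissacot, Mengue and Pérez proved a zero-temperature large deviation principle for Walters potentials with a unique maximizing measure on mixing Markov shifts with the BIP property. We give a short, direct proof under the same hypotheses. After conjugating the Ruelle operator by a calibrated sub-action, we show by a Harnack inequality that its eigenfunction is $e^{o(\beta)}$ uniformly. Both large deviation bounds then follow from the eigenmeasure equation.

## 1. Introduction

Let $X$ be a one-sided, topologically mixing Markov shift on a countable alphabet, with shift map $\sigma$. We discard symbols that occur in no point of $X$, and all cylinders are nonempty. We assume the *BIP property*: there is a finite set of symbols $\Lambda_0$ such that every symbol has a predecessor and a successor in $\Lambda_0$.

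For $f:X\to\mathbb R$, put $S_nf=\sum_{j=0}^{n-1}f\circ\sigma^j$. Let $\operatorname{var}_kf$ be the supremum of the oscillations of $f$ on cylinders of length $k$. The function $f$ is *Walters* if the numbers
$$M_k=\sup_{n\ge1}\operatorname{var}_{n+k}S_nf\qquad(k\ge1)$$
are finite and tend to $0$. Its *Gurevich pressure* is
$$P(f)=\lim_{n\to\infty}\frac1n\log\sum_{\sigma^nx=x,\ x_0=b}e^{S_nf(x)},$$
where $b$ is any symbol.

An invariant probability is *maximizing* if it attains the supremum $m$ of $\int f\,d\eta$ over invariant probabilities $\eta$. A *calibrated sub-action* is a continuous function $V$ satisfying
$$V(x)+m=\max_{\sigma y=x}\bigl(f(y)+V(y)\bigr)\qquad(x\in X).$$

**Theorem.** *Let $f$ be Walters, with $\operatorname{var}_1f<\infty$ and $P(f)<\infty$, and suppose that $f$ has a unique maximizing measure $\mu$. For $\beta>1$, let $\mu_\beta$ be the equilibrium measure of $\beta f$. Let $V$ be any bounded calibrated sub-action, and set*
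$$I=\sum_{j\ge0}(m-f-V+V\circ\sigma)\circ\sigma^j .$$
*Then $I:X\to[0,\infty]$ has compact sublevel sets, and so is lower semicontinuous. For all closed sets $F$ and open sets $G$,*
$$\limsup_{\beta\to\infty}\frac1\beta\log\mu_\beta(F)\le-\inf_FI,\qquad
\liminf_{\beta\to\infty}\frac1\beta\log\mu_\beta(G)\ge-\inf_GI .$$
*In particular, $\frac1\beta\log\mu_\beta(C)\to-\inf_CI$ for every cylinder $C$.*

The statement for cylinders is Theorem 1 of Bissacot, Mengue and Pérez [BMP].

### Previous work

Baraviera, Lopes and Thieullen [BLT] proved the result for Hölder potentials on a finite alphabet, using an involution kernel. Lopes and Mengue [LM], building on Mengue's thesis, removed the kernel and treated open and closed sets in a compact setting; see also [Me]. Li and Sun [LS] treated Hölder potentials for expanding maps of compact spaces by developing a tropical thermodynamic formalism. Vargas [Va] studied Markov equilibrium states on countable shifts. The only earlier proof I know for Walters potentials on BIP shifts is that of [BMP].

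The proofs in [BLT, LM, BMP, LS] share three steps. They extract limits of $\frac1\beta\log h_\beta$, where $h_\beta$ is the leading eigenfunction of the Ruelle operator. They show that these limits are calibrated sub-actions. They then apply a uniqueness theorem for calibrated sub-actions.

### What is new

The contribution of this paper is the proof. One direct estimate, Lemma 3, replaces all three steps. It also gives the lower bound on mass that the large deviation lower bound requires. The following parts of [BMP] become unnecessary:

- the a priori exponential bounds on $h_\beta$ and on the Gibbs constants (Lemmas 6 and 8 there);
- the Arzelà–Ascoli argument and the identification of its limits (Proposition 7);
- the asymptotics of pressure and entropy, and the weak limits of $\mu_\beta$ (Lemma 9);
- the Mañé potential, the Aubry set and the uniqueness theorem for sub-actions (Propositions 10 and 11);
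- the construction and identification of subsequential rate functions (Propositions 13, 15 and 17).

No subsequence of temperatures is ever taken. The bounds for open and closed sets come at no extra cost.

Several ingredients are borrowed. The conjugated operator, the truncation used in the upper bound and the splicing used in the lower bound appear in [LM]. Lemma 2 is a uniform version of the fact, used in [LM, BMP], that orbits with $I<\infty$ accumulate on $\operatorname{supp}\mu$. Estimates (1) and (2) are Lemmas 4 and 5 of [BMP]. All of these are proved below.

Sections 2 and 3 contain the whole proof. Section 4 verifies that the objects $V$ and $\mu_\beta$ in the statement exist.

## 2. Preliminaries at fixed temperature

**Bridges.** There are a finite set of symbols $\Lambda$ and an integer $K\ge1$ with the following property: for all symbols $a,b$ and all $\ell\ge K$, some word $awb$ with $w\in\Lambda^\ell$ is admissible. To see this, use mixing to join all ordered pairs in $\Lambda_0$ by words of one common length. Let $\Lambda\supset\Lambda_0$ consist of the symbols used, and apply BIP at both ends. Longer bridges exist because every symbol has a successor in $\Lambda_0$.

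**Summability.** Fix a symbol $b$ and an integer $n\ge2K+2$ for which the sum in the definition of $P(f)$ is finite. For each symbol $a$, that sum contains a periodic point $(bwaw')^\infty$ with $w\in\Lambda^K$ and $w'\in\Lambda^{n-K-2}$. Different symbols $a$ give different points. Since $\operatorname{var}_1f<\infty$ and $\Lambda$ is finite, the corresponding term is at least a fixed positive multiple of $\sup_{[a]}e^f$. Hence
$$\sum_a\sup_{[a]}e^f<\infty. \tag{1}$$
In particular $f$ is bounded above, and $m$ is finite because periodic orbits exist. Subtracting a constant from $f$, we assume from now on that $m=0$.

**The Ruelle operator.** Write $L_\phi g(x)=\sum_{\sigma y=x}e^{\phi(y)}g(y)$. We use the following standard theorem, which is also the starting point of [BMP]. See [S1, BS], and [S2, Da] for Walters potentials.

> **Ruelle–Perron–Frobenius theorem.** Let $X$ be mixing with BIP, and let $\phi$ be Walters with $\operatorname{var}_1\phi<\infty$ and $P(\phi)<\infty$. Put $\lambda=e^{P(\phi)}$. There are a continuous function $h$ with $0<\inf h\le\sup h<\infty$ and a Borel probability $\nu$ such that
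> $$L_\phi h=\lambda h,\qquad L_\phi^*\nu=\lambda\nu,\qquad \int h\,d\nu=1 .$$
> For each symbol $a$, we have $\lambda^{-n}L_\phi^n1_{[a]}\to\nu([a])\,h$ pointwise. The measure $h\nu$ is invariant, and any equilibrium measure of $\phi$ equals $h\nu$.

This applies to $\phi=\beta f$ for $\beta>1$, because $P(\beta f)\le\beta P(f)$. We assume nothing about how the resulting $\lambda,h,\nu$ depend on $\beta$.

Suppose that $x$ and $x'$ lie in one cylinder of length $k\ge1$. Their $n$-th preimages pair off as $wx$ and $wx'$, with $|S_nf(wx)-S_nf(wx')|\le M_k$. The convergence statement, applied to a symbol with $\nu([a])>0$, gives
$$h(x)\le e^{\beta M_k}h(x'). \tag{2}$$

## 3. Proof of the theorem

### Conjugating by $V$

Put
$$R=V\circ\sigma-V-f,\qquad R_n=S_nR=V\circ\sigma^n-V-S_nf .$$
The function $R$ is continuous and nonnegative, and $R_n\uparrow I$. Since $V$ is calibrated, every point has a preimage at which $R=0$. Since $V$ is bounded, (1) gives
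$$Z:=\sum_a\sup_{[a]}e^{-R}<\infty .$$

For $\beta>1$, define
$$\mathcal Lg=e^{-\beta V}L_{\beta f}(e^{\beta V}g),\qquad u=c\,e^{-\beta V}h,\qquad\rho=c^{-1}e^{\beta V}\nu,$$
where $c>0$ makes $\rho$ a probability. These objects depend on $\beta$, while $R$ and $Z$ do not. The function $u$ is positive and bounded, and
$$\mathcal L^ng(x)=\sum_{\sigma^ny=x}e^{-\beta R_n(y)}g(y),\qquad
\mathcal Lu=\lambda u,\qquad\mathcal L^*\rho=\lambda\rho,\qquad\mu_\beta=u\rho .$$
Since $\sum_{\sigma^ny=x}e^{-R_n(y)}\le Z^n$, we have
$$\mathcal L^n1_E\le Z^ne^{-(\beta-1)t}\qquad\text{whenever }R_n\ge t\text{ on }E. \tag{3}$$
Calibration and (3) give $1\le\mathcal L1\le Z$. Integrating against $\rho$ gives
$$1\le\lambda\le Z. \tag{4}$$

For a cylinder $W$ of length $k$, put $\delta(W)=M_k+\sup_WV-\inf_WV$. By (2),
$$\sup_Wu\le e^{\beta\delta(W)}\inf_Wu. \tag{5}$$
Since $V$ is continuous, $\delta(W)\to0$ as $W$ shrinks to any given point. Taking a point of $\operatorname{supp}\mu$, we see that there are cylinders $W$ with $\mu(W)>0$ and $\delta(W)$ arbitrarily small.

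### Orbits of small cost visit $W$ quickly

**Lemma 1.** *Let $t\ge0$. The set $\{I\le t\}$ is compact. If $F_1\supset F_2\supset\cdots$ are closed and each $F_n$ meets $\{R_n\le t\}$, then $\bigcap_nF_n$ meets $\{I\le t\}$.*

*Proof.* The set $A$ of symbols $a$ with $\inf_{[a]}R\le t$ is finite, because $Z<\infty$. If $R_n(x)\le t$, then $x_0,\dots,x_{n-1}\in A$. Thus $\{I\le t\}=\bigcap_n\{R_n\le t\}$ is a closed subset of the compact set $X\cap A^{\mathbb N}$.

Choose a point in each set $F_n\cap\{R_n\le t\}$. The first $n$ symbols of the $n$-th point lie in $A$, so a diagonal argument gives a convergent subsequence. The sets are closed and decreasing, so the limit belongs to all of them. ∎

**Lemma 2.** *Let $W$ be a cylinder with $\mu(W)>0$. There is $N\ge1$ such that every $x$ with $R_N(x)\le1$ satisfies $\sigma^jx\in W$ for some $0\le j<N$.*

*Proof.* Suppose not. Lemma 1, applied to $F_n=\bigcap_{j<n}\sigma^{-j}(X\setminus W)$, shows that
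$$Y=\{x: I(x)\le1\text{ and }\sigma^jx\notin W\text{ for all }j\ge0\}$$
is nonempty and compact. Also $\sigma Y\subset Y$, so $Y$ carries an invariant probability $\eta$ by the Krylov–Bogolyubov theorem. For every $n$,
$$0\le n\int R\,d\eta=\int R_n\,d\eta\le1 .$$
Hence $\int f\,d\eta=-\int R\,d\eta=0$, and $\eta$ is maximizing. Therefore $\eta=\mu$, which contradicts $\eta(W)=0$. ∎

### A Harnack inequality

**Lemma 3.** *Let $W$ be a cylinder with $\mu(W)>0$. There is a constant $Q$, independent of $\beta$, such that for all large $\beta$,*
$$\rho(W)\ge\frac1Q\qquad\text{and}\qquad\sup_Xu\le2Q^2e^{\beta\delta(W)}\inf_Xu .$$

*Proof.* Take $N$ from Lemma 2, and put
$$Q=NZ^N,\qquad Tg=\sum_{i=1}^N\mathcal L^i(1_Wg).$$
We claim that $1\le T1\le Q$. The upper bound follows from (3) with $t=0$. For the lower bound, fix $x$. Calibration gives a point $y$ with $\sigma^Ny=x$ and $R_N(y)=0$. By Lemma 2, some $\sigma^jy$ with $j<N$ lies in $W$. This point contributes $1$ to $\mathcal L^{N-j}1_W(x)$, proving the claim.

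The inequality $T1\ge1$, the two eigenvalue equations and (4) now give
$$1\le\int T1\,d\rho\le Q\,\rho(W),\qquad\qquad\inf_Wu\le Tu\le Qu. \tag{6}$$

It remains to bound $u$ from above. By Lemma 2,
$$u\le1_{\{R_N>1\}}\,u+\sum_{j=0}^{N-1}(1_W\circ\sigma^j)\,u .$$
Apply $\lambda^{-N}\mathcal L^N$ to both sides. Using the identity $\mathcal L^j\bigl((1_W\circ\sigma^j)u\bigr)=\lambda^j1_Wu$, together with (3) and $\lambda\ge1$, we obtain
$$u\le Z^Ne^{1-\beta}\sup_Xu+Tu\le\tfrac12\sup_Xu+Q\sup_Wu$$
as soon as $Z^Ne^{1-\beta}\le\frac12$. Since $u$ is bounded, it follows that $\sup_Xu\le2Q\sup_Wu$. By (5) and (6),
$$\sup_Xu\le2Qe^{\beta\delta(W)}\inf_Wu\le2Q^2e^{\beta\delta(W)}\inf_Xu. \qquad∎$$

Since $\int u\,d\rho=1$, we have $\inf u\le1\le\sup u$. Lemma 3 therefore gives $\limsup_{\beta\to\infty}\frac1\beta\|\log u\|_\infty\le\delta(W)$. As $\delta(W)$ can be arbitrarily small,
$$\frac1\beta\|\log u\|_\infty\longrightarrow0\qquad(\beta\to\infty). \tag{7}$$
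Because $\mu_\beta=u\rho$, it suffices to prove the two large deviation bounds for $\rho$.

### The upper bound

Let $F$ be closed. If $\inf_FI=0$, there is nothing to prove. Otherwise, let $0\le t<\inf_FI$. By Lemma 1 with all $F_n$ equal to $F$, there is an $n$ such that $R_n>t$ on $F$. By (3) and (4),
$$\rho(F)=\lambda^{-n}\int\mathcal L^n1_F\,d\rho\le Z^ne^{-(\beta-1)t}.$$
Since $n$ does not depend on $\beta$, we get $\limsup\frac1\beta\log\rho(F)\le-t$. Now let $t\uparrow\inf_FI$.

### The lower bound

Let $G$ be open, let $x\in G$ satisfy $I(x)<\infty$, and let $\varepsilon>0$. Choose cylinders $C$ and $W$ with
$$x\in C\subset G,\qquad\mu(W)>0,\qquad\delta(C)+\delta(W)<\varepsilon .$$
The tails $I(\sigma^nx)$ of the convergent series $I(x)$ tend to $0$. By Lemma 2, there is therefore an $n$, at least the length of $C$, with $\sigma^nx\in W$.

For $z\in W$, the sequence $y=x_0\dots x_{n-1}z$ is admissible and lies in $C$. It agrees with $x$ in the first $n+k$ places, where $k$ is the length of $W$. The formula $R_n=V\circ\sigma^n-V-S_nf$ gives
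$$R_n(y)\le R_n(x)+\delta(W)+\delta(C)\le I(x)+\varepsilon .$$
Thus $\mathcal L^n1_G\ge e^{-\beta(I(x)+\varepsilon)}$ on $W$. By (4) and Lemma 3, for all large $\beta$,
$$\rho(G)=\lambda^{-n}\int\mathcal L^n1_G\,d\rho\ge Z^{-n}Q^{-1}e^{-\beta(I(x)+\varepsilon)} .$$
Since $n$ and $Q$ do not depend on $\beta$, we get $\liminf\frac1\beta\log\rho(G)\ge-I(x)-\varepsilon$. Let $\varepsilon\to0$ and take the supremum over $x$. If $G$ has no point with $I<\infty$, the bound is trivial.

Compactness of the sublevel sets is part of Lemma 1, and cylinders are both open and closed. This proves the theorem. ∎

**Remark.** By (7), the oscillation of $\frac1\beta\log h-V$ over all of $X$ tends to $0$. Since $h$ does not depend on $V$, any two bounded calibrated sub-actions differ by a constant. In particular, $I$ does not depend on $V$. The uniqueness theorem used in the earlier proofs is thus a consequence of this one.

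## 4. Existence of $V$ and $\mu_\beta$

The arguments in this section are standard and independent of Section 3. We keep the normalization $m=0$. Splitting off the last term of $S_nf$ shows that
$$\operatorname{var}_nS_nf\le D:=M_1+\operatorname{var}_1f\qquad(n\ge1).$$

**A bounded calibrated sub-action exists.** We use the usual limsup construction; compare [LS, Theorem C(i)]. Put
$$V_n(x)=\sup_{\sigma^ny=x}S_nf(y),\qquad B=D+K\max_{a\in\Lambda}\sup_{[a]}|f| .$$
If $z$ begins with $y_0\dots y_{n-1}w$, where $w\in\Lambda^K$, then
$$S_{n+K}f(z)\ge S_nf(y)-B .$$
We apply this twice.

- Given $y$, use a bridge to choose such a $z$ with $\sigma^{n+K}z=z$. Since $m=0$, we have $S_{n+K}f(z)\le0$. Hence $V_n\le B$.
- Since $\int S_nf\,d\mu=0$, some $y$ has $S_nf(y)\ge0$. Given $x$, use a bridge to form $z=y_0\dots y_{n-1}wx$. This gives $V_{n+K}(x)\ge-B$.

Thus $|V_n|\le B$ for $n>K$. Pairing preimages as in (2) gives $\operatorname{var}_kV_n\le M_k$. So $V=\limsup_nV_n$ is bounded and continuous. The identity
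$$V_{n+1}(x)=\sup_{\sigma y=x}\bigl(f(y)+V_n(y)\bigr)$$
gives $V(x)\ge f(y)+V(y)$ for every preimage $y$ of $x$. For $n>K$, only preimages with $f(y)\ge-2B-1$ affect the supremum. By (1) these form a finite set, which does not depend on $n$. A limsup commutes with a finite maximum, so $V(x)=f(y)+V(y)$ for one of them. Hence $V$ is calibrated.

**For $\beta>1$, the measure $\mu_\beta=h\nu$ is an equilibrium measure.** The eigenmeasure equation gives
$$\mu_\beta([x_0\dots x_{n-1}])\le e^{\beta D}(\sup h)\,\lambda^{-n}e^{\beta S_nf(x)} .$$
Since $\beta>1$, the case $n=1$ and (1) show that $f$ is $\mu_\beta$-integrable and that the partition into cylinders of length one has finite entropy. Take logarithms, integrate against $\mu_\beta$, divide by $n$ and let $n\to\infty$. This gives
$$\operatorname{ent}(\mu_\beta)+\beta\int f\,d\mu_\beta\ge\log\lambda=P(\beta f),$$
where $\operatorname{ent}$ denotes Kolmogorov–Sinai entropy. The variational principle for Walters potentials that are bounded above [Da] states that $P(\beta f)$ is the supremum of $\operatorname{ent}(\eta)+\beta\int f\,d\eta$ over invariant probabilities with $\int f\,d\eta>-\infty$. So $\mu_\beta$ attains that supremum.
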